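\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\textsf{CountNonzero}}
\DeclareMathOperator{\poly}{poly}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}

\title{A Simple Differentially Private Low-Space Algorithm\\ for Distinct Elements in Turnstile Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{turnstile} continual release model, a dataset changes by insertions and deletions, and a statistic must be published after every change without compromising privacy. Cummings, Epasto, Mao, Mukherjee, Ou and Zhong proved that, on arbitrary streams of length $T$, the number of distinct elements can be released with multiplicative error $1+\eta$ and additive error $\tilde O_\eta(T^{1/3})$ in space $\tilde O_\eta(T^{1/3})$. Their proof combines blocklisting, sparse recovery, the binary tree mechanism and a coupling argument. We prove the same theorem in about a page, using none of these. Our algorithm hashes items to integer counters and, about once every $T^{1/3}$ steps, adds Gaussian noise to the fraction of counters that are nonzero. Privacy is one application of the Gaussian mechanism, and accuracy follows from pairwise independence and Hoeffding's inequality. The proof also gives zCDP with no failure event, privacy for all updates of an item at once, and an additive error that does not depend on $\eta$.
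\end{abstract}

\section{Introduction}

A service whose users come and go may want to publish a running count of how many are active. It faces two constraints: the log of arrivals and departures may be too long to store, and the published counts should not expose any individual. Streaming algorithms deal with the first constraint, and differential privacy (DP)~\cite{DMNS06} under continual release~\cite{DNPR10,CSS11} deals with the second.

In the \emph{turnstile} model, the input is a sequence of $T$ updates, each of which inserts an item, deletes an item, or does nothing. After update $t$, the algorithm must estimate the number $F(t)$ of distinct items present. The privacy requirement applies to all $T$ estimates jointly. Jain, Kalemaj, Raskhodnikova, Sivakumar and Smith~\cite{JKRSS23} asked whether this can be done accurately with little memory. Cummings, Epasto, Mao, Mukherjee, Ou and Zhong~\cite{CEMMOZ25} showed that it can, with $\tilde O(T^{1/3})$ space and additive error.

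Their algorithm blocklists frequently updated items, stores subsamples of the other items in sparse recovery structures, and passes the sample sizes to binary tree mechanisms. Sparse recovery fails when a sample is too large, and the times of failure depend on the data. To show that these failures are harmless, they couple the algorithm with a second one that has unlimited memory.

When memory is not a concern, there is a much easier way to obtain error $\tilde O(T^{1/3})$, namely the \emph{recomputation} technique of~\cite{JRSS23}. Publish $F(t)$ with Gaussian noise once every $B$ steps, and repeat the last answer in between. The noise has size about $\sqrt{T/B}$ and the answer is stale by at most $B$, so one takes $B\approx T^{1/3}$. Aamand, Chen and Silwal~\cite[Section~1.2]{ACS26} point out that one cannot just replace $F(t)$ here by the output of a streaming algorithm, because such estimates have large sensitivity. We show that recomputation does work in small space, provided the noise is added before the contents of the sketch are converted into an estimate.

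\subsection{Our Contributions}

We give a short proof of the main theorem of~\cite{CEMMOZ25} (Theorem~3 and its formal version, Corollary~8, in the arXiv numbering). Call $v$ an \emph{$(a,b)$-approximation} of $F$ if $F/a-b\le v\le aF+b$.

\begin{theorem}[Main (Informal), Corollary~\ref{cor:main}]\label{thm:informal}
Let $\eps,\eta>0$ and $\delta\in(0,1)$. Some $(\eps,\delta)$-DP algorithm with space $\tilde O_{\eps,\delta,\eta}(T^{1/3})$ has the following guarantee on every turnstile stream of length $T$: with high probability, its output at each time $t$ is a $(1+\eta,\tilde O_{\eps,\delta}(T^{1/3}))$-approximation of $F(t)$.
\end{theorem}

The idea is to hash the items into $M$ buckets and keep a counter for only the first $m\approx T^{1/3}$ of them. Let $Y$ be the fraction of these counters that are nonzero. Two observations drive the proof.
\begin{enumerate}
\item An item affects at most one counter, so it changes $Y$ by at most $1/m$. This holds for every hash function, however often the item is updated and however crowded the table is. Hence about $m^2\approx T^{2/3}$ values of $Y$ can be released with small constant noise, which is the number that recomputation needs.
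\item In expectation, $MY$ never exceeds $F(t)$, and it is close to $F(t)$ when $M\approx F(t)/\eta$. Hence we can try geometrically spaced values of $M$, subtract a margin for the noise, and output the largest estimate. An overfull table only gives an underestimate, so there is no failure to detect or to hide.
\end{enumerate}

\paragraph{Comparison to prior work}
To our knowledge, the argument of~\cite{CEMMOZ25} is the only earlier proof of their theorem. It goes through ten lemmas on the components described above. Ours has one lemma, about a single counter. Beyond that it uses only the basic properties of zero-concentrated DP (zCDP), two textbook tail bounds, and pairwise independent hashing.

We recover the formal statement in full, including its polylogarithmic dependence on the failure probability, and we strengthen it in three ways. The algorithm is $\rho$-zCDP rather than approximately $\rho$-zCDP. Its privacy holds for item-level as well as event-level neighbors. Its additive error does not depend on $\eta$. One cost of the simplification is that the factor $\poly(1/\eta)$ in the space bound, which their statement leaves unspecified, has higher degree in our proof than in theirs. We do not reprove their separate results on streams with a promised bound on the number of updates per item, or on the space needed for blocklisting.

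\subsection{Related Work}

The ingredients of our algorithm are all known. Our contribution is the observation that, suitably combined, they suffice for Theorem~\ref{thm:informal}.

\textbf{Non-private streaming algorithms.} Sampling at geometrically decreasing rates goes back to Flajolet and Martin~\cite{FM85}, and estimating cardinality from the number of occupied buckets goes back to linear counting~\cite{WVT90}. Bar-Yossef et al.~\cite{BJKST02} estimate the probability that a fixed bucket is occupied, and control it by inclusion--exclusion under limited independence. Our Lemma~\ref{lem:counter} is a two-term version of that calculation. Kane, Nelson and Woodruff~\cite{KNW10} use bucket occupancy at several sampling rates in the turnstile model.

\textbf{DP one-shot sketches.} Perturbing a sketch before decoding it is an established approach when there is a single release. Pagh and Stausholm~\cite{PS21} perturb the bits of a multilevel linear sketch, and Ghazi et al.~\cite{GKK22} add noise to register counts in a cardinality sketch.

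\textbf{DP continual release.} We take recomputation from~\cite{JRSS23}. The closest earlier use of hashing is by Epasto et al.~\cite{EMMMVZ23}, for insertion-only streams. They subsample, hash each sample into a small universe, and privately count the distinct elements there. That universe is quadratic in the sample size, which in our setting would mean about $T^{2/3}$ counters. We tolerate collisions instead. The black-box transformation of~\cite{GTZ26} is also for insertion-only streams.

\textbf{DP turnstile model.} For purely additive error, Jain et al.~\cite{JKRSS23} proved lower bounds of $\tilde\Omega(T^{1/4})$ under event-level privacy and $\tilde\Omega(T^{1/3})$ under item-level privacy. Bounds in terms of how often items appear and disappear are given in~\cite{JKRSS23,HSS24,AJS26}. Aamand, Chen and Silwal~\cite{ACS26} obtain polylogarithmic additive error under event-level privacy, at the price of a polylogarithmic multiplicative error. They also use hashing to reduce $(1+\eta)$-approximation to additive approximation over a small universe. Epasto, Lyu and Manurangsi~\cite{ELM26} prove item-level space lower bounds for a promise problem in which the error is polynomially smaller than $T^{1/3}$.

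\section{Preliminaries}

Let $T\ge2$ and, as in~\cite{CEMMOZ25}, let the universe $\cU$ have size $\poly(T)$. A stream $x=(x_1,\dots,x_T)$ has entries $+u$ or $-u$ with $u\in\cU$, or $\bot$. It is fixed independently of the algorithm's randomness. The \emph{frequency} $f_t(u)$ is the number of entries $+u$ minus the number of entries $-u$ among $x_1,\dots,x_t$. We set
\[
F(t)=|\{u\in\cU: f_t(u)\neq0\}|,
\]
so that $F(0)=0$ and $|F(t)-F(s)|\le|t-s|$. If no item is ever deleted more often than it has been inserted, $F(t)$ is the number of items of positive frequency. We do not need this assumption (see Appendix~\ref{app:negative}).

Two streams are \emph{event-level neighbors} if they differ in at most one entry. This is the notion used in~\cite{CEMMOZ25}. They are \emph{item-level neighbors} if one is obtained from the other by replacing any number of updates of a single item with $\bot$. We write $x\sim x'$ if either relation holds. In both cases, all but at most two items have the same frequency in $x$ and $x'$ at every time.

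\begin{definition}[DP~\cite{DMNS06} and zCDP~\cite{BS16}]
Let $\cA(x)$ denote the sequence of all outputs of an algorithm $\cA$ on $x$. The algorithm is \emph{$(\eps,\delta)$-DP} if $\Pr[\cA(x)\in O]\le e^\eps\Pr[\cA(x')\in O]+\delta$ for all $x\sim x'$ and all events $O$. It is \emph{$\rho$-zCDP} if $D_\alpha(\cA(x)\|\cA(x'))\le\rho\alpha$ for all $x\sim x'$ and all $\alpha>1$, where $D_\alpha(P\|Q)=\frac1{\alpha-1}\ln\E_P[(dP/dQ)^{\alpha-1}]$.
\end{definition}

\begin{fact}[\cite{BS16}]\label{fact:zcdp}
\leavevmode
\begin{enumerate}
\item (Gaussian mechanism.) Let $Y(x)\in\mathbb R^d$ satisfy $\|Y(x)-Y(x')\|_2\le\Delta$ for all $x\sim x'$. Adding independent $\cN(0,\sigma^2)$ noise to each coordinate of $Y(x)$ is $\Delta^2/(2\sigma^2)$-zCDP.
\item (Post-processing.) Any function of the output of a $\rho$-zCDP algorithm is $\rho$-zCDP.
\item (Conversion.) A $\rho$-zCDP algorithm is $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-DP for every $\delta\in(0,1)$.
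\end{enumerate}
\end{fact}

Space is measured in bits, with the usual convention that a Gaussian sample, or a number computed from one, fits in a word of logarithmic size. The tail bounds and the hash family that we use are recalled in Appendix~\ref{app:tools}.

\section{Estimating Distinct Elements from Nonzero Counters}

Section~\ref{sec:algorithm} describes the algorithm and Section~\ref{sec:results} states its guarantees, which are proved in Section~\ref{sec:analysis}.

\subsection{Algorithm and Description}\label{sec:algorithm}

\alg{} (Algorithm~\ref{alg:main}) keeps $L$ \emph{levels}, each made of $R$ independent \emph{rows} of $m$ counters. A row at level $i$ hashes the universe into $M_i$ buckets and ignores the items that land outside the first $m$. At all times $t$, therefore,
\begin{equation}\label{eq:counter}
C_{i,r}[j]=\sum_{u\,:\,h_{i,r}(u)=j}f_t(u)\qquad\text{for all } i\in[L],\ r\in[R],\ j\in[m].
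\end{equation}
The output changes only at the multiples of $B$ in $[T]$, which we call \emph{refresh times}.

\begin{algorithm}[!ht]
\caption{\alg}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Stream $x_1,\dots,x_T$; parameters $\eta\in(0,1)$, $\rho>0$, $\beta\in(0,1)$
\STATE Let $L=\lceil\log_2T\rceil$, \ $\ell=\ln(4TL/\beta)$, \ $B=\lceil(TL\ell/\rho)^{1/3}\rceil$
\STATE Let $\theta=\eta^2/16$, \ $R=\lceil2\ell/\theta^2\rceil$, \ $\sigma^2=\theta^2/(8\ell)$
\STATE Let $m$ be the power of two with $4B\le\theta m<8B$, and let $M_i=2^{i-1}m$ for $i\in[L]$
\STATE Independently for each $(i,r)\in[L]\times[R]$, draw a pairwise independent $h_{i,r}:\cU\to[M_i]$
\STATE Set all counters $C_{i,r}[1],\dots,C_{i,r}[m]$ to $0$, and set $\hat F\leftarrow0$
\FOR{$t=1,\dots,T$}
  \IF{$x_t=\pm u$}
    \STATE Add $\pm1$ to $C_{i,r}[h_{i,r}(u)]$ for every $(i,r)$ with $h_{i,r}(u)\le m$
  \ENDIF
  \IF{$B$ divides $t$}
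    \STATE For each $i$, let $Y_i(t)$ be the fraction of the $Rm$ counters at level $i$ that are nonzero
    \STATE $\hat F\leftarrow\max_{i\in[L]}M_i\cdot\big(Y_i(t)+Z_i(t)-\theta\big)$, with fresh independent $Z_i(t)\sim\cN(0,\sigma^2)$
  \ENDIF
  \STATE \textbf{Output} $\hat F(t)=\hat F$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Main Results}\label{sec:results}

The following corollary collects the guarantees on privacy (Theorem~\ref{thm:privacy}), accuracy (Theorem~\ref{thm:accuracy}) and space (Theorem~\ref{thm:space}).

\begin{corollary}\label{cor:main}
Let $\eta,\rho>0$ and $\beta\in(0,1)$, and let $B$ be as in Algorithm~\ref{alg:main}, so that
\[
B=O\bigg(1+\Big(\frac{T\log T\,\log(T/\beta)}{\rho}\Big)^{1/3}\bigg).
\]
There is a $\rho$-zCDP algorithm that uses $O\big((1+1/\eta)^6\,B\log^2T\,\log(T/\beta)\big)$ bits and has the following guarantee on every stream of length $T$. With probability at least $1-\beta$, its output at time $t$ is a $(1+\eta,17B)$-approximation of $F(t)$ for all $t\in[T]$ simultaneously.
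\end{corollary}

\begin{proof}
Run \alg{} with $\eta'=\eta/(1+\eta)$ in place of $\eta$. Since $1-\eta'=1/(1+\eta)$ and $1/\eta'=1+1/\eta$, the claim follows from Theorems~\ref{thm:privacy}--\ref{thm:space}.
\end{proof}

To obtain Theorem~\ref{thm:informal}, take $\rho=\big(\sqrt{\eps+\ln(1/\delta)}-\sqrt{\ln(1/\delta)}\big)^2$. Then Fact~\ref{fact:zcdp} gives $(\eps,\delta)$-DP, and $1/\rho\le4(\eps+\ln(1/\delta))/\eps^2$.

Corollary~\ref{cor:main} also implies the formal guarantees of~\cite{CEMMOZ25}. These are $2\beta$-approximate $\rho$-zCDP (a relaxation of $\rho$-zCDP), space $T^{1/3}\operatorname{polylog}(T/\beta)\poly(\frac1{\rho\eta})$, success probability $1-2\beta$, and an additive error bound of order at least $\gamma/\eta$. Here, by their Theorem~11,
\[
\gamma=\Omega\bigg(T^{1/3}\sqrt{\frac{\log^3T\,\log(2\log T/\beta)}{\rho}}+T^{1/3}\bigg).
\]
Since $z^{1/3}\le z^{1/2}+1$ for all $z\ge0$, we have $B=O(\gamma)$.

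\section{Analysis of \alg}\label{sec:analysis}

\subsection{Privacy}

\begin{theorem}\label{thm:privacy}
\alg{} is $\rho$-zCDP, even if its hash functions are published.
\end{theorem}

\begin{proof}
Fix the hash functions. Let $Y(x)$ be the vector of the values $Y_i(t)$ over all levels $i$ and refresh times $t$. It has at most $TL/B$ coordinates, and the output sequence is a function of $Y(x)+Z$.

If $x\sim x'$, the frequencies differ for at most two items. By~\eqref{eq:counter}, at any time the two runs differ in at most two counters of each row. So each coordinate of $Y$ changes by at most $2/m$, and we may take $\Delta^2=4TL/(Bm^2)$ in Fact~\ref{fact:zcdp}. Using $\theta m\ge4B$, the output is zCDP with parameter
\[
\frac{\Delta^2}{2\sigma^2}=\frac{16\,TL\ell}{B\,(\theta m)^2}\le\frac{TL\ell}{B^3}\le\rho .
\]
Finally, the hash functions $h$ have the same distribution on $x$ and $x'$. For the pair $(h,\text{output})$, the quantity $e^{(\alpha-1)D_\alpha}$ is therefore the average of its values for fixed $h$, each of which is at most $e^{(\alpha-1)\rho\alpha}$.
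\end{proof}

\subsection{Accuracy}

\begin{theorem}\label{thm:accuracy}
On every stream, with probability at least $1-\beta$, the outputs of \alg{} satisfy
\[
(1-\eta)F(t)-17B\le\hat F(t)\le F(t)+B\qquad\text{for all }t\in[T].
\]
\end{theorem}

We first bound the mean of $Y_i(t)$ by looking at a single counter.

\begin{lemma}\label{lem:counter}
Fix a refresh time $t$ and a level $i$, and let $q=F(t)/M_i$. Then $q-q^2\le\E[Y_i(t)]\le q$.
\end{lemma}

\begin{proof}
Let $C$ be a counter at level $i$, and let $X$ be the number of items $u$ with $f_t(u)\ne0$ that are hashed to it. By~\eqref{eq:counter}, $C=0$ if $X=0$, and $C\neq0$ if $X=1$. Hence
\[
X-X(X-1)\le\mathbf 1[C\ne0]\le X,
\]
where for $X\ge2$ we use that the left side is at most $0$. We have $\E[X]=q$, and pairwise independence gives $\E[X(X-1)]=F(t)(F(t)-1)/M_i^2\le q^2$. Take expectations and average over the counters of the level.
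\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
Each $Y_i(t)$ is an average of $R$ independent $[0,1]$-valued variables, one per row. By Fact~\ref{fact:tails},
\[
\Pr\big[|Y_i(t)-\E Y_i(t)|>\tfrac\theta2\big]\le2e^{-R\theta^2/2}\le2e^{-\ell},
\qquad
\Pr\big[|Z_i(t)|>\tfrac\theta2\big]\le2e^{-\theta^2/(8\sigma^2)}=2e^{-\ell}.
\]
With probability at least $1-4TLe^{-\ell}=1-\beta$, none of these events occurs at any level or refresh time. Assume this from now on.

Let $s$ be a refresh time and write $F=F(s)$. By Lemma~\ref{lem:counter}, every level $i$ satisfies
\begin{equation}\label{eq:sandwich}
F-\frac{F^2}{M_i}-2\theta M_i\ \le\ M_i\cdot\big(Y_i(s)+Z_i(s)-\theta\big)\ \le\ F .
\end{equation}
The right inequality gives $\hat F(s)\le F$. For a lower bound, take the least $i$ with $M_i\ge2F/\eta$. It exists because $F\le T$ and $m\ge4/\theta\ge4/\eta$, so that $M_L\ge Tm/2\ge2F/\eta$. By minimality, either $M_i=m$ or $M_i<4F/\eta$. Therefore
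\[
\frac{F^2}{M_i}+2\theta M_i\le\frac{\eta F}{2}+\frac{8\theta F}{\eta}+2\theta m\le\eta F+16B .
\]
With the left inequality in~\eqref{eq:sandwich}, this shows that
\[
(1-\eta)F(s)-16B\le\hat F(s)\le F(s).
\]
The same holds for $s=0$, with $\hat F(0)=0$. For a general time $t$, let $s=B\lfloor t/B\rfloor$. Then $\hat F(t)=\hat F(s)$ and $|F(t)-F(s)|\le B$, and the theorem follows.
\end{proof}

\subsection{Space complexity}

\begin{theorem}\label{thm:space}
\alg{} always uses $O\big(\eta^{-6}B\log^2T\,\log(T/\beta)\big)$ bits.
\end{theorem}

\begin{proof}
A row consists of $m$ integers in $[-T,T]$ and a hash function, which takes $O(\log T+\log m)$ bits by Fact~\ref{fact:hash}. So a row takes $O(m\log T)$ bits, where $m=O(B/\eta^2)$. There are $LR=O(\eta^{-4}\log T\,\log(T/\beta))$ rows. The maximum is computed one level at a time with $O(1)$ further words.
\end{proof}

\section{Conclusions}

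Private counting of distinct elements with $\tilde O(T^{1/3})$ error and space does not require limiting how often an item is updated. Recomputation is enough, once it is applied to the fraction of nonzero counters in a hash table. This leaves open whether the same error is achievable in much less space. The lower bound of~\cite{CEMMOZ25} concerns blocklisting, which we do not use, and that of~\cite{ELM26} concerns smaller error.

\appendix

\section{Standard Tools}\label{app:tools}

\begin{fact}[Hoeffding's inequality~\cite{Hoe63} and the Gaussian tail bound]\label{fact:tails}
Let $a>0$. If $Y$ is the average of $R$ independent random variables with values in $[0,1]$, then $\Pr[|Y-\E Y|>a]\le2e^{-2Ra^2}$. If $Z\sim\cN(0,\sigma^2)$, then $\Pr[|Z|>a]\le2e^{-a^2/(2\sigma^2)}$.
\end{fact}

A random function $h:\cU\to[M]$ is \emph{pairwise independent} if $(h(u),h(v))$ is uniform on $[M]^2$ for all $u\neq v$.

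\begin{fact}\label{fact:hash}
If $M$ is a power of two, a pairwise independent $h:\cU\to[M]$ can be stored and evaluated in $O(\log|\cU|+\log M)$ bits.
\end{fact}

For this, embed $\cU$ in the smallest field $\mathbb F_{2^w}$ with $2^w\ge\max\{|\cU|,M\}$, choose $a,b\in\mathbb F_{2^w}$ independently and uniformly, and let $h(u)$ be given by the first $\log_2M$ bits of $au+b$.

\section{Additional Details on Negative Frequencies}\label{app:negative}

This appendix concerns the definition of $F(t)$ and is not used in the proof. Like~\cite{ACS26,ELM26}, we count the items of nonzero frequency. The analysis in~\cite{CEMMOZ25} refers to the number $F^+(t)$ of items of positive frequency, but its sparse recovery structure presupposes that no frequency is negative, in which case $F^+(t)=F(t)$. Our theorem covers that case. It is not possible to approximate $F^+$ in space $\tilde O(T^{1/3})$ when negative frequencies are allowed: a routine reduction shows that additive error $\tilde O(T^{1/3})$ would then require space $\tilde\Omega(T^{2/3})$, even without privacy.

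\begin{proposition}
Let $|\cU|\ge T$ and $1\le E\le T/10$. Suppose that on every stream, including those with negative frequencies, an algorithm outputs a $(2,E)$-approximation of $F^+(T)$ with probability at least $2/3$. Then it uses $\Omega(T/E)$ bits.
\end{proposition}

\begin{proof}
In the indexing problem, Alice holds $a\in\{0,1\}^n$ and sends one message to Bob, who holds $j\in[n]$ and must output $a_j$ with probability at least $2/3$. This requires $\Omega(n)$ bits of communication~\cite{KNR99}.

Let $g=\lfloor4E\rfloor+1$ and $n=\lfloor T/(2g)\rfloor$, and fix disjoint sets $U_1,\dots,U_n\subseteq\cU$ of size $g$. Alice inserts each item of each $U_k$ with $a_k=1$, pads with $\bot$ to length $ng$, and sends the memory state. Bob deletes each item of each $U_k$ with $k\ne j$ once, and pads to length $T$. Now $F^+(T)=g\,a_j$. A $(2,E)$-approximation is at most $E$ if $a_j=0$, and at least $g/2-E>E$ if $a_j=1$, so Bob recovers $a_j$.
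\end{proof}

\end{document}
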